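\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up by pointwise absorption]{Blow-up in nonlocal eigenvalue problems: a proof by pointwise absorption}
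\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan, G\'omez-Castro and V\'azquez on the nonlocal equation $\cL v-\lambda v=g$ with singular boundary data. It covers well-posedness, representation, uniform estimates, the Fredholm alternative and global blow-up.

The proof rests on one elementary inequality: the square of the Green operator is at most a small multiple of the Green operator plus an operator of rank one. A single absorption then replaces all the regularity bootstraps and the maximum principle. It also shows that the resolvent is dominated pointwise by the Green operator, and it gives a rate for the global blow-up. Three clauses of the original statement need a qualification, as we show by examples.
\end{abstract}

\maketitle

\section{Introduction}

Consider a non-negative operator $\cL$ of order $2s\in(0,2)$ with Dirichlet conditions in a bounded $C^{1,1}$ domain $\Omega\subset\R^n$, and write $\delta(x)=\dist(x,\p\Omega)$. The models are the restricted and the spectral fractional Laplacians (RFL and SFL). Both have positive harmonic functions that tend to infinity along the whole boundary \cite{A,AD}. For the RFL in the unit ball, $(1-|x|^2)_+^{s-1}$ is one of them. Abatangelo--G\'omez-Castro--V\'azquez \cite{AGV} derive the existence of such \emph{large solutions} from estimates for the Green function.

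\medskip
\noindent{\bf Problem and type of results.}
Chan--G\'omez-Castro--V\'azquez \cite{CGV} study large solutions of $\cL v-\lambda v=g$. Their main result, \cite[Theorem 2.6]{CGV}, solves this problem for every real $\lambda$ outside the spectrum and describes what happens when $\lambda$ approaches an eigenvalue. We give a new proof of it, based on the inequality
\begin{equation}\label{eq:key}
\bG_0^2 f\le \eps\,\bG_0 f+C_\eps\,\delta^\gamma\int_\Omega f\delta^\gamma\,dx,
\qquad f\ge0,\quad \eps>0.
\end{equation}
Here $\bG_0$ is the Green operator and $\gamma$ is its boundary exponent. Since $\eps$ is arbitrary, the term $\lambda v$ can be absorbed pointwise, however large $\lambda$ is. The resulting estimate gives at once the boundary decay of eigenfunctions, uniqueness, local boundedness, and the lower bound needed for global blow-up.

The proof in \cite{CGV} runs three bootstraps: one for eigenfunctions, one for global estimates, and one on nested compact sets. It also uses the Hardy--Littlewood--Sobolev inequality, the sharp bounds for $\bG_0(\delta^\alpha)$ and the boundary theory of \cite{AGV}, and a maximum principle. We need none of these. The only external tools in our proof are the spectral theorem for compact self-adjoint operators, Young's convolution inequality and basic measure theory.

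\medskip
\noindent{\bf Related work.}
From \cite{CGV} we keep the framework, the subtraction of the large harmonic function, and the duality step that moves the spectral projection onto the test function. The eigenfunction bounds recovered in Corollary \ref{cor:eigen} are due to Bonforte--Figalli--V\'azquez \cite{BFV}.

Grubb \cite{G} proves unique and Fredholm solvability in $L^q$-Sobolev spaces for operators of RFL type, by pseudodifferential methods. Huynh--Nguyen \cite{HN} prove compactness of $\bG_0$ between weighted spaces, under additional continuity hypotheses on the kernel. Together with Riesz--Schauder theory this gives a Fredholm property in weighted $L^1$, but the identification of the spectrum, the local bounds and the global blow-up then require further arguments. Bio\v{c}i\'c--Wagner \cite{BW} extend part of \cite{CGV} to more general operators of spectral type.

The comparison behind \eqref{eq:key} is a form of the classical 3G inequality; see Cranston--Fabes--Zhao \cite{CFZ}, and Frazier--Nazarov--Verbitsky \cite{FNV} for its use in convergent Neumann series. Pointwise bounds for iterated Green functions, and resolvent bounds with a rank-one error, are familiar from the study of maximum and anti-maximum principles; see Grunau--Sweers \cite{GS}, Schnieders--Sweers \cite{SS} and Arora--Gl\"uck \cite{AG}. There they come from high powers of the resolvent. Our contribution is to stop at the second power and to use \eqref{eq:key} as one uses Ehrling's inequality, but pointwise.

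\section{Preliminaries, definitions and statement of results}

\subsection{The operator}
Let $\gamma\in(0,1]$ and $n\ne2s$. We write
\[
\rho=\delta^\gamma,\qquad X=L^1(\Omega;\rho),\qquad
\|f\|_X=\int_\Omega|f|\rho\,dx,\qquad \ang{f,g}=\int_\Omega fg\,dx .
\]
Note that $L^2(\Omega)$ is continuously and densely embedded in $X$. The hypotheses are those of \cite{CGV}. The operator $\cL$ is non-negative, and its inverse $\bG_0f(x)=\int_\Omega\cG_0(x,y)f(y)\,dy$ satisfies the following.
\begin{enumerate}
\item[(K1)] The kernel is symmetric and
\[
\cG_0(x,y)\asymp\frac1{|x-y|^{n-2s}}
\Big(\frac{\rho(x)}{|x-y|^\gamma}\wedge1\Big)
\Big(\frac{\rho(y)}{|x-y|^\gamma}\wedge1\Big).
\]
\item[(K2)] For $z\in\p\Omega$ and $x\in\Omega$, the limit below exists and
\[
D_\gamma\cG_0(z,x):=\lim_{\Omega\ni y\to z}\frac{\cG_0(y,x)}{\rho(y)}
\asymp\frac{\rho(x)}{|x-z|^{n-2s+2\gamma}} .
\]
\end{enumerate}

These hypotheses force $n>2s$. Otherwise $\cG_0$ would tend to zero on the diagonal, and the difference $f$ of two approximate Dirac masses at distinct points would have $\ang{\bG_0f,f}<0$.

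On $L^2(\Omega)$, the operator $\bG_0$ is self-adjoint, non-negative and injective. It is also compact: restricting the kernel to $|x-y|>\eta$ gives a Hilbert--Schmidt operator, with an error of norm $O(\eta^{2s})$. Hence there is an orthonormal basis $(\varphi_j)$ with
\[
\varphi_j=\lambda_j\bG_0\varphi_j,\qquad 0<\lambda_1\le\lambda_2\le\dots\to+\infty .
\]
We set $\Sigma=\{\lambda_j:j\ge1\}$. Corollary \ref{cor:eigen} will show that $|\varphi_j|\le C_j\rho$, so that $\ang{f,\varphi_j}$ makes sense for all $f\in X$.

\subsection{Large $\cL$-harmonic functions}
For $h\in C(\p\Omega)$, put
\[
v_h(x)=\bM(h)(x)=\int_{\p\Omega}D_\gamma\cG_0(z,x)h(z)\,d\cH^{n-1}(z),
\qquad b=1-2s+\gamma .
\]
Large solutions occur when $b>0$, and then $\bM(1)\asymp\delta^{-b}$ (Lemma \ref{lem:martin}).

\subsection{Main equation and notions of solution}\label{sec:notions}
The problem is
\begin{equation}\label{eq:main}
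\begin{cases}
\cL v-\lambda v=g&\text{in }\Omega,\\
Bv=h&\text{on }\p\Omega,
\end{cases}
\end{equation}
with zero exterior condition where applicable. Here $Bv$ stands for the trace of $v/\bM(1)$, and the precise meaning is as follows.

\begin{defn}
Let $g\in X$ and $h\in C(\p\Omega)$. A function $v\in X$ is a \emph{weak solution} of \eqref{eq:main} if, for all $\psi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:weak}
\ang{v,\psi-\lambda\bG_0\psi}
=\ang{g,\bG_0\psi}+\int_{\p\Omega}h\,D_\gamma\bG_0\psi\,d\cH^{n-1},
\end{equation}
where $D_\gamma\zeta(z)=\lim_{y\to z}\zeta(y)/\rho(y)$.
\end{defn}

For $h=0$ and $\lambda\notin\Sigma$, four more notions appear in \cite{CGV}. With $\bG_\lambda$ as defined below, they are:
\begin{itemize}
\item the identity \eqref{eq:weak} for all $\psi\in L^\infty_c(\Omega)$;
\item the integral equation $v=\bG_0(\lambda v+g)$;
\item the formula $v=\bG_\lambda g$;
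\item the identity $\ang{v,\psi}=\ang{g,\bG_\lambda\psi}$ for all $\psi\in\rho L^\infty(\Omega)$.
\end{itemize}
All five agree; see Remark \ref{rem:notions}.

\subsection{Projected linear theory}
Let $J$ be a finite set of indices, possibly empty, and let $\lambda\ne\lambda_j$ for all $j\notin J$. For $f\in L^2(\Omega)$, define
\[
P_Jf=\sum_{j\in J}\ang{f,\varphi_j}\varphi_j,\qquad
\bG^J_\lambda f=\sum_{j\notin J}\frac{\ang{f,\varphi_j}}{\lambda_j-\lambda}\,\varphi_j,\qquad
\bG_\lambda=\bG_\lambda^{\emptyset}.
\]

\begin{thm}[Pointwise domination]\label{thm:dom}
Assume {\rm(K1)}, and let $\Lambda$ be a compact subset of $\R\setminus\{\lambda_j:j\notin J\}$. For $\lambda\in\Lambda$, the operators $\bG_\lambda^J$ extend to uniformly bounded operators on $X$. For $f\in X$, the function $u=\bG^J_\lambda f$ satisfies
\begin{gather}
u=\bG_0(\lambda u+f-P_Jf),\qquad P_Ju=0,\label{eq:proj}\\
|u-\bG_0f|\le\tfrac12\bG_0|f|+C\|f\|_X\,\rho,\label{eq:fine}\\
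|u|\le C\,\bG_0|f|,\label{eq:dom}
\end{gather}
with $C=C(J,\Lambda)$.
\end{thm}

\subsection{Inhomogeneous eigenvalue problem}
Given $\lambda$, let $I$ be the least index such that $\lambda\le\lambda_I<\lambda_{I+1}$. Put $\bar\lambda=\lambda_{I+1}$ and $f^\perp=f-P_{\{1,\dots,I\}}f$.

\begin{thm}[{cf.\ \cite[Theorem 2.6]{CGV}}]\label{thm:main}
Assume {\rm(K1)} and {\rm(K2)}. Let $g\in X\cap L^\infty_\loc(\Omega)$, $h\in C(\p\Omega)$ and $\lambda\in\R\setminus\Sigma$.
\begin{enumerate}
\item {\rm(Existence and uniqueness)} Problem \eqref{eq:main} has exactly one weak solution $v_\lambda\in X$, and $v_\lambda\in L^\infty_\loc(\Omega)$.

\item {\rm(Representation)} We have
\[
v_\lambda=v_h+\sum_{j=1}^I\frac{\ang{g+\lambda v_h,\varphi_j}}{\lambda_j-\lambda}\,\varphi_j+u^\perp .
\]
Here $u^\perp\in X\cap L^\infty_\loc(\Omega)$ is orthogonal to $\varphi_1,\dots,\varphi_I$. It is the unique solution, in any of the five senses, of
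\[
\cL u^\perp-\lambda u^\perp=g^\perp+\lambda v_h^\perp,\qquad Bu^\perp=0 .
\]
For $1\le p<\frac n{n-2s}$ we have $\rho u^\perp\in L^p(\Omega)$. If in addition $g+\lambda v_h\in L^1(\Omega)$ or $p<\frac n{n-2s+\gamma}$, then $u^\perp\in L^p(\Omega)$.

\item {\rm(Uniform estimates)} For $\lambda\ge-M$ and $K\Subset K_0\Subset\Omega$,
\begin{align*}
\|u^\perp\|_X&\le C_1\big(\|g\|_X+\|h\|_\infty\big),\\
\|v_h\|_{L^\infty(K)}+\|u^\perp\|_{L^\infty(K)}
&\le C_2\big(\|g\|_{L^\infty(K_0)}+\|g\|_X+\|h\|_\infty\big),
\end{align*}
where $C_1=C_1(\bar\lambda,M)$ and $C_2=C_2(\bar\lambda,M,K,K_0)$ are independent of $\dist(\lambda,\Sigma)$.

\item {\rm(Fredholm alternative)} Fix $i$, and put $J=\{j:\lambda_j=\lambda_i\}$ and $\Phi=P_J(g+\lambda_iv_h)$. Let $\lambda\to\lambda_i$.
\begin{enumerate}
\item If $\Phi=0$, then $v_\lambda\to v_h-P_Jv_h+\bG^J_{\lambda_i}(g+\lambda_iv_h)$ in $X$.
\item If $\Phi\ne0$, then $|v_\lambda|\to+\infty$ uniformly on a set of positive measure. More precisely, for $\eps>0$, $A^\pm=\{\pm\Phi>\eps\}$ and $K\Subset\Omega$,
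\begin{align*}
\lim_{\lambda\nearrow\lambda_i}\inf_{K\cap A^+}v_\lambda
&=\lim_{\lambda\searrow\lambda_i}\inf_{K\cap A^-}v_\lambda=+\infty,\\
\lim_{\lambda\nearrow\lambda_i}\sup_{K\cap A^-}v_\lambda
&=\lim_{\lambda\searrow\lambda_i}\sup_{K\cap A^+}v_\lambda=-\infty .
\end{align*}
\end{enumerate}

\item {\rm(Global blow-up)} Let $b>0$, $g\ge0$ and $h>0$. There is $c>0$ such that, for all $\lambda<\lambda_1$ close to $\lambda_1$,
\[
\inf_\Omega v_\lambda\ge c\,(\lambda_1-\lambda)^{-b/(b+\gamma)} .
\]
In particular, $\inf_\Omega v_\lambda\to+\infty$ as $\lambda\nearrow\lambda_1$.
\end{enumerate}
\end{thm}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
The rate in (5) is not in \cite{CGV}, and the first estimate in (3) is stated there with $\|g\|_{L^1}$ in place of $\|g\|_X$. In three other places we have qualified the original wording, because it is false if read literally. Appendix \ref{app:ex} gives the counterexamples.
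\begin{enumerate}
\item[(i)] In (2), \cite{CGV} asserts that $u^\perp\in L^p(\Omega)$ for all $p<\frac n{n-2s}$ and all data. The estimate proved there for this range concerns data in unweighted $L^1$, a case included above. For general data the assertion fails, for every $\cL$.
\item[(ii)] The condition $b>0$ in (5) is declared in \cite[Section 2.2]{CGV} as the case of interest, but is not repeated in the theorem. It is necessary.
\item[(iii)] In (3), the dependence on a lower bound $-M$ for $\lambda$ is not displayed in \cite{CGV}, although the bootstrap constants there grow with $|\lambda|$. It matters only as $\lambda\to-\infty$, and (K1)--(K2) do not suffice to remove it. We do remove it whenever the resolvent preserves positivity for $\lambda<0$, in particular for the RFL and the SFL; see Section \ref{app:neg}.
\end{enumerate}
\end{remark}

\subsection{Notations and organization}
Inequalities between functions hold almost everywhere, and infima and suprema are essential. We write $a\wedge a'=\min\{a,a'\}$ and $\|h\|_\infty=\|h\|_{L^\infty(\p\Omega)}$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants, and $K\Subset K_0$ means that $\overline K$ lies in the interior of $K_0$. Constants $c,C>0$ may always depend on $\Omega$ and $\cL$.

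Section \ref{sec:zero} proves \eqref{eq:key}, and Section \ref{sec:abs} contains the absorption. Theorems \ref{thm:dom} and \ref{thm:main} follow in Sections \ref{sec:proj} and \ref{sec:main}. The appendix concerns only Remark \ref{rem:compare}.

\section{Estimates for $\lambda=0$}\label{sec:zero}

\subsection{The Green operator}
Write $r=|x-y|$. Since $\frac ar\wedge1\asymp\frac a{r+a}$ for $a>0$, and $r+\delta(x)\asymp r+\delta(y)$, hypothesis (K1) says that
\[
N(x,y):=\frac{\cG_0(x,y)}{\rho(x)\rho(y)}\asymp r^{2s-n}\big(r+\delta(y)\big)^{-2\gamma}.
\]
The right-hand side decreases in $r$, and changes by a bounded factor when $r$ is halved. Thus the symmetric kernel $N$ satisfies
\begin{gather}
c\le N(x,y)\le Cr^{2s-n-2\gamma},\label{eq:N1}\\
N(x,y)\rho(y)^2\le Cr^{2s-n},\label{eq:N2}\\
N(z,y)\le CN(x,y)\quad\text{if }|z-y|\ge\tfrac12|x-y| .\label{eq:N3}
\end{gather}

\begin{lem}[Elementary bounds]\label{lem:elem}
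Let $f\in X$ and $K\Subset K_0\Subset\Omega$. Then
\begin{gather}
\bG_0\rho\le C\rho,\qquad \|\bG_0f\|_X\le C\|f\|_X,\qquad \bG_0|f|\ge c\|f\|_X\,\rho,\label{eq:basic}\\
\|\bG_0f\|_{L^\infty(K)}\le C(K,K_0)\big(\|f\|_{L^\infty(K_0)}+\|f\|_X\big).\label{eq:loc}
\end{gather}
For $1\le p<\frac n{n-2s}$ we have $\rho\,\bG_0f\in L^p(\Omega)$. If in addition $f\in L^1(\Omega)$ or $p<\frac n{n-2s+\gamma}$, then $\bG_0f\in L^p(\Omega)$.
\end{lem}

\begin{proof}
The first bound in \eqref{eq:basic} follows by integrating \eqref{eq:N2} in $y$, and the third from $N\ge c$. By \eqref{eq:N2} with $x,y$ exchanged, and by (K1),
\[
\rho(x)\cG_0(x,y)\le Cr^{2s-n}\rho(y),\quad
\cG_0(x,y)\le Cr^{2s-n},\quad
\cG_0(x,y)\le Cr^{2s-n-\gamma}\rho(y).
\]
Young's inequality turns these three kernel bounds into the three $L^p$ statements. The first, with $p=1$, is the bound in $X$. For \eqref{eq:loc}, use the second kernel bound when $y\in K_0$ and the third when $y\notin K_0$.
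\end{proof}

\begin{lem}[The square of the Green operator]\label{lem:key}
For every $\eps>0$ there is $C_\eps$ such that
\[
\bG_0^2f\le\eps\,\bG_0f+C_\eps\|f\|_X\,\rho\qquad\text{for all }0\le f\in X .
\]
\end{lem}

\begin{proof}
By Tonelli's theorem, it suffices to prove that
\[
\int_\Omega N(x,z)N(z,y)\rho(z)^2\,dz\le\eps N(x,y)+C_\eps .
\]
By symmetry in $x$ and $y$, we need only estimate the integral over $H=\{z\in\Omega:|z-x|\le|z-y|\}$. Fix $\eta>0$. On $H$ we have $|z-y|\ge\frac12|x-y|$, so $N(z,y)\le CN(x,y)$ by \eqref{eq:N3}. On $H\setminus B_\eta(x)$ we have $|z-y|\ge\eta$, so $N(z,y)\le C_\eta$ by \eqref{eq:N1}. In view of \eqref{eq:N2}, the integral over $H$ is at most
\[
CN(x,y)\int_{B_\eta(x)}\frac{dz}{|z-x|^{n-2s}}
+C_\eta\int_\Omega\frac{dz}{|z-x|^{n-2s}}
\le C\eta^{2s}N(x,y)+C_\eta .
\]
Now choose $\eta$ small.
\end{proof}

\subsection{Martin kernel}

\begin{lem}[Reduction to an integral equation]\label{lem:martin}
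We have $\|v_h\|_X\le C\|h\|_\infty$, and $\|v_h\|_{L^\infty(K)}\le C(K)\|h\|_\infty$ for $K\Subset\Omega$. If $b>0$, then $\bM(1)\asymp\delta^{-b}$. A function $v\in X$ satisfies \eqref{eq:weak} for all $\psi\in C_c^\infty(\Omega)$, or for all $\psi\in L^\infty_c(\Omega)$, if and only if
\begin{equation}\label{eq:int}
v=v_h+\bG_0(\lambda v+g).
\end{equation}
\end{lem}

\begin{proof}
For $z\in\p\Omega$ we have $\delta(x)\le|x-z|$. So (K2) shows that $D_\gamma\cG_0$ is bounded on $\p\Omega\times K$ and that $\rho(x)D_\gamma\cG_0(z,x)\le C|x-z|^{2s-n}$. This gives both norm bounds.

Let $z_x$ be a boundary point nearest to $x$. Then $|x-z|\asymp\delta(x)+|z-z_x|$ on $\p\Omega$, and $\cH^{n-1}(\p\Omega\cap B_t(z_x))\asymp t^{n-1}$ for $0<t\le2\diam\Omega$. Summing over the radii $t=2^k\delta(x)$, $k\ge0$, gives
\begin{equation}\label{eq:surf}
\int_{\p\Omega}|x-z|^{1-n-a}\,d\cH^{n-1}(z)\asymp\delta(x)^{-a}\qquad\text{for each }a>0.
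\end{equation}
With $a=b+\gamma$ we obtain $\bM(1)\asymp\delta^{-b}$.

Finally, let $\psi\in L^\infty_c(\Omega)$. By \eqref{eq:N1}, $\cG_0(y,x)/\rho(y)$ is bounded for $x$ in the support of $\psi$ and $y$ near $\p\Omega$. By dominated convergence,
\begin{equation}\label{eq:D}
D_\gamma\bG_0\psi(z)=\int_\Omega D_\gamma\cG_0(z,x)\psi(x)\,dx .
\end{equation}
Hence the boundary term in \eqref{eq:weak} is $\ang{v_h,\psi}$. Since $\bG_0|\psi|\le C\rho$, Fubini's theorem turns \eqref{eq:weak} into $\ang{v-v_h-\bG_0(\lambda v+g),\psi}=0$.
\end{proof}

\section{General linear theory}\label{sec:abs}

The next lemma contains all the regularity theory that we need. It holds whether or not $\lambda$ is an eigenvalue.

\begin{lem}[Absorption]\label{lem:abs}
Let $M\ge1$ and $|\lambda|\le M$. If $u,f\in X$ satisfy $u=\bG_0(\lambda u+f)$, then
\[
|u-\bG_0f|\le\tfrac12\bG_0|f|+C(M)\big(\|u\|_X+\|f\|_X\big)\rho .
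\]
\end{lem}

\begin{proof}
Put $w=\lambda u+f$ and $W=M\bG_0^2|w|$. From $u=\bG_0w$ and $w=f+\lambda\bG_0w$ we get
\[
|u-\bG_0f|\le W,\qquad \bG_0|w|\le\bG_0|f|+W .
\]
Lemma \ref{lem:key} with $\eps=\frac1{3M}$ gives
\[
W\le\tfrac13\bG_0|w|+C\|w\|_X\,\rho
\le\tfrac13\bG_0|f|+\tfrac13W+C\|w\|_X\,\rho .
\]
By \eqref{eq:basic}, $W$ belongs to $X$ and so is finite almost everywhere. We may therefore subtract $\frac13W$, which leaves $W\le\frac12\bG_0|f|+C\|w\|_X\,\rho$.
\end{proof}

\begin{cor}[Eigenfunctions and uniqueness]\label{cor:eigen}
If $u\in X$ and $u=\lambda\bG_0u$, then $|u|\le C\rho$, and $u=0$ unless $\lambda\in\Sigma$. Moreover, $\lambda_1$ is simple, and $\varphi_1\ge c\rho$ after a choice of sign.
\end{cor}

\begin{proof}
Lemma \ref{lem:abs} with $f=0$ gives $|u|\le C\rho$. Thus $u\in L^2(\Omega)$, and the first assertion follows.

The second is the classical Perron--Jentzsch argument. Any eigenfunction $\varphi$ for $\lambda_1$ maximizes $\ang{\bG_0\varphi,\varphi}/\|\varphi\|_{L^2}^2$, so
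\[
0\ge\ang{\bG_0|\varphi|,|\varphi|}-\ang{\bG_0\varphi,\varphi}=4\ang{\bG_0\varphi_+,\varphi_-}.
\]
As $\cG_0>0$, the function $\varphi$ has one sign. Then $|\varphi|=\lambda_1\bG_0|\varphi|\ge c\rho$ by \eqref{eq:basic}. Two such functions cannot be orthogonal.
\end{proof}

\section{Projected linear theory}\label{sec:proj}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
All constants depend only on $J$ and $\Lambda$. First let $f\in L^2(\Omega)$ and $u=\bG^J_\lambda f$. The eigenfunction expansion gives \eqref{eq:proj} and $\|u\|_{L^2}\le C\|f\|_{L^2}$. By Corollary \ref{cor:eigen} and \eqref{eq:basic}, both $|P_Jf|$ and $\bG_0|P_Jf|$ are at most $C\|f\|_X\,\rho$. So Lemma \ref{lem:abs}, with datum $f-P_Jf$, yields
\begin{equation}\label{eq:pre}
|u-\bG_0f|\le\tfrac12\bG_0|f|+C\big(\|u\|_X+\|f\|_X\big)\rho .
\end{equation}

We remove $\|u\|_X$ by duality, as in \cite[Section 5]{CGV}. If $|\psi|\le\rho$, then $\|\bG^J_\lambda\psi\|_X\le C\|\bG^J_\lambda\psi\|_{L^2}\le C$. Hence \eqref{eq:pre}, applied to $\psi$, shows that $|\bG^J_\lambda\psi|\le C\rho$. Taking $\psi=\rho\sign u$, we obtain
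\[
\|u\|_X=\ang{\bG^J_\lambda f,\psi}=\ang{f,\bG^J_\lambda\psi}\le C\|f\|_X .
\]
Thus $\bG^J_\lambda$ extends by density to $X$, with a uniform bound, and \eqref{eq:pre} becomes \eqref{eq:fine}. Every term in \eqref{eq:proj} and \eqref{eq:fine} is continuous from $X$ to $X$ as a function of $f$, so these relations hold for all $f\in X$. Finally, \eqref{eq:dom} follows from \eqref{eq:fine} and the last bound in \eqref{eq:basic}.
\end{proof}

The following identities are clear on $L^2(\Omega)$. By density they hold for $f\in X$ and $\psi\in\rho L^\infty(\Omega)$, whenever the operators involved are defined:
\begin{align}
\bG_\lambda f&=\sum_{j\in J}\frac{\ang{f,\varphi_j}}{\lambda_j-\lambda}\,\varphi_j+\bG^J_\lambda f,\label{eq:split}\\
\bG^J_\lambda f-\bG^J_\mu f&=(\lambda-\mu)\,\bG^J_\lambda\bG^J_\mu f,\label{eq:res}\\
\ang{\bG_\lambda f,\psi}&=\ang{f,\bG_\lambda\psi}.\label{eq:sym}
\end{align}

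\begin{remark}[Equivalent notions of solution]\label{rem:notions}
Let $\lambda\notin\Sigma$ and $f\in X$. By \eqref{eq:proj} and Corollary \ref{cor:eigen}, $\bG_\lambda f$ is the only solution in $X$ of $u=\bG_0(\lambda u+f)$. Together with Lemma \ref{lem:martin} and \eqref{eq:sym}, this shows that the five notions in Section \ref{sec:notions} agree.
\end{remark}

\section{Inhomogeneous eigenvalue problem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $f_\lambda=g+\lambda v_h$. By Lemma \ref{lem:martin}, $f_\lambda\in X\cap L^\infty_\loc(\Omega)$.

\smallskip
(1) By \eqref{eq:int}, $v=v_h+u$ is a weak solution exactly when $u=\bG_0(\lambda u+f_\lambda)$. By Remark \ref{rem:notions}, the unique solution is
\[
v_\lambda=v_h+\bG_\lambda f_\lambda .
\]
It is locally bounded by \eqref{eq:dom} and \eqref{eq:loc}.

\smallskip
(2), (3) Take $J=\{1,\dots,I\}$ and $\Lambda=[-M,\lambda_I]$, where $-M\le\lambda$. Then \eqref{eq:split} is the representation formula, with $u^\perp=\bG^J_\lambda f_\lambda$. The orthogonality and the equation for $u^\perp$ are \eqref{eq:proj}, and uniqueness is Remark \ref{rem:notions}. By \eqref{eq:dom},
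\[
|u^\perp|\le C(\bar\lambda,M)\,\bG_0|g+\lambda v_h| .
\]
The integrability statements and both estimates now follow from Lemma \ref{lem:elem} and the bounds for $v_h$ in Lemma \ref{lem:martin}.

\smallskip
(4) Take $J=\{j:\lambda_j=\lambda_i\}$, and let $\Lambda$ be a compact neighborhood of $\lambda_i$ containing no other point of $\Sigma$. Since $P_Jf_\lambda=\Phi-(\lambda_i-\lambda)P_Jv_h$, formula \eqref{eq:split} reads
\begin{equation}\label{eq:pole}
v_\lambda=\frac{\Phi}{\lambda_i-\lambda}+R_\lambda,\qquad
R_\lambda=v_h-P_Jv_h+\bG^J_\lambda f_\lambda .
\end{equation}
By \eqref{eq:res} and Theorem \ref{thm:dom}, the map $\lambda\mapsto R_\lambda$ is Lipschitz from $\Lambda$ to $X$. This proves (a). By \eqref{eq:dom} and \eqref{eq:loc}, $R_\lambda$ is bounded in $L^\infty(K)$, uniformly for $\lambda\in\Lambda$. This gives the four limits in (b). If $\Phi\ne0$, then $K\cap(A^+\cup A^-)$ has positive measure for some $K$ and $\eps$, which completes (b).

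\smallskip
(5) Use \eqref{eq:pole} with $i=1$. Constants may now depend on $g$ and $h$. By Lemma \ref{lem:martin} and Corollary \ref{cor:eigen},
\[
v_h\ge c\,\delta^{-b},\qquad
\Phi=\ang{g+\lambda_1v_h,\varphi_1}\varphi_1\ge c\rho,\qquad
|P_Jv_h|\le C\rho .
\]
For $\lambda$ near $\lambda_1$ we have $f_\lambda\ge0$, so \eqref{eq:fine} gives $\bG^J_\lambda f_\lambda\ge\frac12\bG_0f_\lambda-C\rho\ge-C\rho$. Hence, for small $\tau=\lambda_1-\lambda>0$,
\[
v_\lambda\ge c\,\delta^{-b}+\Big(\frac c\tau-C\Big)\delta^\gamma
\ge\frac c2\Big(\delta^{-b}+\frac{\delta^\gamma}\tau\Big)
\ge\frac c2\,\tau^{-b/(b+\gamma)} .
\]
In the last step we keep the first term where $\delta\le\tau^{1/(b+\gamma)}$, and the second term elsewhere.
\end{proof}

\section*{Comments, extensions and open problems}

$\bullet$ Theorem \ref{thm:dom} uses neither (K2) nor any regularity of $\p\Omega$. Beyond the $L^2$ spectral setting, its proof needs only a bounded positive weight $\rho$ for which \eqref{eq:N1}--\eqref{eq:N3} hold.

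$\bullet$ By \eqref{eq:dom}, every bound for $\bG_0$ between weighted or local Lebesgue spaces passes to $\bG^J_\lambda$. This covers the bounds of that kind in \cite[Theorems 2.2 and 2.3]{CGV}. It also answers in part the question raised there about the Green function of $\cL-\lambda$.

$\bullet$ It would be interesting to find a condition, weaker than positivity of the resolvent, under which the estimates in (3) stay uniform as $\lambda\to-\infty$.

\appendix

\section{Some comments on the statement}\label{app:ex}

\subsection{Unweighted integrability}
For large $k$, choose $x_k\in\Omega$ with $\delta(x_k)=d_k=4^{-k}$, and let $U_k$ be the ball with center $x_k$ and radius $d_k/2$. Take $h=0$ and
\[
g=\sum_kk^{-2}d_k^{-n-\gamma}\mathbf 1_{U_k}\in X\cap L^\infty_\loc(\Omega).
\]
By (K1), $\bG_0g\ge ck^{-2}d_k^{2s-n-\gamma}$ on $U_k$. Hence
\[
\int_{U_k}(\bG_0g)^p\,dx\ge ck^{-2p}d_k^{\,n-p(n-2s+\gamma)}\to+\infty
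\qquad\text{if }p>\tfrac n{n-2s+\gamma}.
\]
By \eqref{eq:fine}, $u^\perp\ge\frac12\bG_0g-C\rho$. So $u^\perp\notin L^p(\Omega)$ for these $p$, and some of them lie in $[1,\frac n{n-2s})$.

\subsection{The range $b\le0$}
Take $g=0$ and $h=1$. If $b\le0$, then (K2) gives $D_\gamma\cG_0(z,x)\le C\rho(x)|x-z|^{1-n-\gamma}$. So $\bM(1)\le C_0$ for some constant $C_0$, by \eqref{eq:surf}. For $0<\theta<\gamma\wedge2s$, (K1) gives $\cG_0(x,y)\le C\delta(x)^\theta|x-y|^{2s-n-\theta}$, and therefore $\bG_0(1)\le C\delta^\theta$. By \eqref{eq:dom}, $v_\lambda\le C_0+C(\lambda)\delta^\theta$. Thus $\inf_\Omega v_\lambda\le C_0$ for every $\lambda\notin\Sigma$, and there is no global blow-up.

\subsection{The limit $\lambda\to-\infty$ for positive resolvents}\label{app:neg}
Suppose that $\bG_{-t}$ preserves positivity for all $t>0$. This holds when $\cL$ comes from a Dirichlet form, as the RFL and the SFL do. For $0\le f\in X$, both terms on the left of
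\[
\bG_{-t}f+\bG_0(t\bG_{-t}f)=\bG_0f
\]
are non-negative, so each is at most $\bG_0f$.

Take $f=\psi\ge0$ in $C_c^\infty(\Omega)$, and divide $\bG_0(t\bG_{-t}\psi)(y)\le\bG_0\psi(y)$ by $\rho(y)$. Let $y\to z\in\p\Omega$ through points where this inequality holds, and then integrate in $z$. Fatou's lemma and \eqref{eq:D} give $\ang{\bM(1),t\bG_{-t}\psi}\le\ang{\bM(1),\psi}$. By \eqref{eq:sym}, $t\bG_{-t}\bM(1)\le\bM(1)$. Consequently
\[
|\bG_{-t}(g-tv_h)|\le\bG_0|g|+\|h\|_\infty\bM(1).
\]
For $\lambda=-t$, the function $u^\perp$ differs from $\bG_{-t}(g-tv_h)$ by $\ang{g-tv_h,\varphi_1}\varphi_1/(\lambda_1+t)$. The modulus of this term is at most $C(\|g\|_X+\|h\|_\infty)\rho$, uniformly in $t$. So the constants in Theorem \ref{thm:main}(3) can be taken independent of $M$.

\subsection{The limit $\lambda\to-\infty$ in general}
Without positivity the last conclusion can fail. Let $\Omega=(0,\pi)$, $s=\frac13$ and $\gamma=1$. Let $S$ be the Green operator of the SFL, a standard instance of (K1)--(K2) \cite[Section 2.1]{CGV}. The eigenpairs of the SFL are $\mu_j=j^{2/3}$ and $e_j=\sqrt{2/\pi}\sin jx$. Put
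\[
Q(\phi)=\sum_j\mu_j\ang{\phi,e_j}^2,\qquad
\phi_*=\sum_{j\text{ odd}}j^{-7/6}e_j(\tfrac\pi4)\,e_j .
\]
Then $Q(\phi_*)<\infty$. We have $\pi\phi_*(x)=F(x-\frac\pi4)-F(x+\frac\pi4)$, where $F(\theta)=\sum_{j\text{ odd}}j^{-7/6}\cos j\theta$ is continuous and, by repeated summation by parts, smooth outside $\pi\mathbb Z$. So $\phi_*$ is continuous, smooth near the endpoints, and zero at them.

Fix a non-zero $\chi\in C_c^\infty(\Omega)$. The functions $\chi\sin kx$ tend to zero weakly but not strongly in $L^2$, so $Q(\chi\sin kx)\to\infty$. Let $\phi=\kappa(\phi_*+\chi\sin kx)$, with $\kappa>0$ chosen so that $Q(\phi)=1$. Then $|\phi|\le C\kappa\delta$ with $C$ independent of $k$, and $\kappa\to0$ as $k\to\infty$. By \eqref{eq:N1}, for a large fixed $k$ the operator
\[
\bG_0f=Sf-\ang{\phi,f}\phi
\]
satisfies (K1) and (K2). It is non-negative, since $\ang{\phi,f}^2\le Q(\phi)\ang{Sf,f}$. It is injective, since $\phi\notin S(L^2(\Omega))$. Let $\cL$ be its inverse.

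Put $\phi_t=(1+tS)^{-1}\phi=\sum_j\frac{\mu_j}{\mu_j+t}\ang{\phi,e_j}e_j$, which is a continuous function. Inverting a rank-one perturbation and using $Q(\phi)=1$, we find
\[
\bG_{-t}g=S(1+tS)^{-1}g-\frac{\ang{\phi_t,g}}{m_t}\,\phi_t,\qquad
m_t=1-t\ang{\phi_t,\phi}=\sum_j\frac{\mu_j^2\ang{\phi,e_j}^2}{\mu_j+t}.
\]
The coefficients of $\chi\sin kx$ decay faster than any power of $j$, and $e_j(\frac\pi4)=e_j(\frac{3\pi}4)=\pm\pi^{-1/2}$ for odd $j$. Hence, for large $t$,
\begin{gather*}
0<m_t\le C\sum_j\frac1{j(j^{2/3}+t)}\le\frac{C\log t}t,\\
\phi_t(\tfrac\pi4)\wedge\phi_t(\tfrac{3\pi}4)\ge c\sum_{j\text{ odd},\ j\ge t^{3/2}}j^{-7/6}-\frac Ct\ge c\,t^{-1/4}.
\end{gather*}

Take $h=0$, $K=[\frac\pi8,\frac{3\pi}8]$ and $K_0=[\frac\pi{16},\frac\pi2]$. Let $g=g_t\ge0$ be bounded, of unit mass, and supported in $(\frac{5\pi}8,\frac{7\pi}8)$ so close to $\frac{3\pi}4$ that $\ang{\phi_t,g}\ge ct^{-1/4}$. By Section \ref{app:neg}, $0\le S(1+tS)^{-1}g\le Sg$, and $Sg\le C$ on $K$. The $\varphi_1$-component of $\bG_{-t}g$ is also bounded. Therefore, for $\lambda=-t$,
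\[
\|u^\perp\|_{L^\infty(K)}\ge\frac{c\,t^{1/2}}{\log t}-C\to+\infty,
\]
although $\|g\|_{L^\infty(K_0)}=0$, $\|g\|_X\le C$ and $\bar\lambda=\lambda_2$ is fixed.

\end{document}
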